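# The Serre problem for non-archimedean Stein spaces

Claude

*Autonomous unpublished manuscript*

This paper solves Serre's problem on fibre bundles over a non-archimedean field $K$. The problem asks whether an analytic fibre bundle with Stein base and Stein fibre has a Stein total space. We show that, over any base of positive dimension, the answer is yes for all fibres of dimension at most one and no in every higher dimension. We also prove that covering spaces of Stein spaces are Stein. The field is only assumed to be complete and non-trivially valued, and the spaces may be singular.

Serre posed the question for complex manifolds in 1953 ([Se]). Stein settled the case of coverings ([Stn]), and Le Barz that of branched coverings ([LB]). Stehlé gave a criterion in terms of plurisubharmonic functions on the fibre ([Ste]), and Mok proved that the answer is positive for all open Riemann surfaces as fibres ([Mo]). The first counterexample, with fibre $\mathbb C^2$, is due to Skoda ([Sk]). Demailly found one over the plane ([De]), Cœuré and Loeb one with bounded fibre ([CL]), and Rosay one over the plane with polynomial transition maps ([Ro]). For certain flat bundles over an annulus, Zaffran showed that the answer is decided by comparing the modulus of the annulus with the spectral radius of the monodromy ([Za]).

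Non-archimedean Stein spaces were introduced by Kiehl ([Ki2]). Maculan and Poineau showed that his definition agrees with the classical one by holomorphic convexity, and that the Stein property is invariant under finite surjective maps ([MP]). This answers Serre's question for finite fibres. We know of no earlier treatment of infinite coverings or of general fibres of positive dimension.

The complex proofs do not carry over as they stand. The positive results rest on the solution of the Levi problem by smooth plurisubharmonic functions. Most of the counterexamples use monodromy around holes in a plane domain, whereas connected open subsets of the Berkovich line are simply connected.

Our main result is the following (Thm. 5.3 and Thm. 7.2).

**Theorem:**

*Let $X$ be a Stein space of positive dimension over $K$.*

*i. Every fibre bundle over $X$ whose fibre is a Stein space of dimension at most one is Stein.*

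*ii. There is a fibre bundle over $X$ with fibre $\mathbb A^2$, and with transition maps polynomial of degree at most two on the fibres, which is not Stein. For $X=\mathbb A^1$ it can be chosen so that all its analytic functions come from the base.*

The case of discrete fibres holds in greater generality (Thm. 3.1): every connected étale covering space, in the sense of de Jong ([dJ]), of a Stein space is Stein. The sheets of such a covering may have unbounded degrees. This applies, for instance, to the universal covering and to all connected tempered coverings of a smooth affine variety.

Between the two halves of the theorem lies an exact threshold. Remove from a Tate curve with parameter $q$ a closed disc of radius $e^{-L}$. Over the remaining curve, form the flat bundle whose monodromy is a monomial automorphism of a torus, or a Hénon map of the plane, with growth rate $\lambda$. We show (Thm. 6.4) that this bundle is Stein if and only if

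$$\lambda+\lambda^{-1}\ \le\ 2+\frac{-\log|q|}{L}\ .$$

Sections 1 and 2 establish a criterion for Steinness. Its statement is modelled on [Ste], and its proof adapts the bumping method of Grauert and Andreotti–Grauert ([Gr], [AG]), with piecewise linear functions in place of smooth ones. Section 3 applies it to coverings, polydiscs and Drinfeld spaces. Section 4 constructs, on any infinite graph, a subharmonic exhaustion which each automorphism changes by a bounded amount. In section 5 this is applied to the skeleton of a curve and gives the first half of the theorem. Section 6 proves the threshold from a discrete Harnack inequality. In section 7 we use a symmetry of the Hénon map to descend our example from the Tate curve to the projective line, and deduce the second half.

## 0. Notations and conventions

Throughout, $K$ is a field complete for a non-trivial non-archimedean absolute value. Analytic spaces are separated $K$-analytic spaces in the sense of Berkovich ([Be1], [Be2]). Open sets and interiors refer to the underlying topological space. An *exhaustion function* is a continuous function $u\ge 0$ whose sublevel sets are compact.

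Let $X$ be without boundary and countable at infinity. It is called *Stein* if it is the union of affinoid domains $X_n\subseteq \operatorname{Int}X_{n+1}$ such that the maps $\mathcal O(X_{n+1})\to\mathcal O(X_n)$ have dense image. We use three results from [MP] (Thm. 1.12 and Cor. 1.14–1.16 of the arXiv version).

- (S1) The following are equivalent:
  - $X$ is Stein;
  - the functions $|g|$, $g\in\mathcal O(X)$, separate points, and holomorphic hulls of compact sets are compact;
  - for every complete extension $K'/K$, all coherent sheaves on $X_{K'}$ are acyclic.
- (S2) For any complete extension $K'/K$, the space $X$ is Stein if and only if $X_{K'}$ is.
- (S3) For a finite surjective morphism $X'\to X$, the space $X'$ is Stein if and only if $X$ is.

A morphism $\pi:Y\to X$ is a *fibre bundle* with fibre $F$ if $X$ is covered by open sets $U$ with $\pi^{-1}(U)\cong U\times F$ over $U$. If $X$ and $F$ are Stein, then $Y$ is without boundary and countable at infinity.

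It matters that the sets $U$ are open. The domain $\{|w|<\max(1,|z|)\}$ is a product with the open disc over each of $\{|z|\le1\}$ and $\{|z|\ge1\}$, yet all its functions extend to $\mathbb A^2$. For arbitrary admissible coverings the question would therefore have a trivial negative answer.

## 1. Elementary functions

This section provides a substitute for smooth cut-off functions, together with a function convex enough to absorb them.

**Definition:**

*A function $v:Z\to\mathbb R$ on an analytic space is elementary if on every affinoid domain $A\subseteq Z$ it has the form*

$$v=\max\,(c_0,\ c_1+r_1\log|g_1|,\ \dots,\ c_m+r_m\log|g_m|)$$

*with $g_i\in\mathcal O(A)$, $c_i\in\mathbb R$ and $r_i\in\mathbb Q_{>0}$.*

These are the functions often called tropical Fubini–Study functions. Locally constant functions are elementary. The class is stable under pull-back, positive rational multiples, and locally finite sums and maxima. If $Z$ is affinoid, then $\{v\le c\}$ is empty or a Weierstrass domain in $Z$. The differences of elementary functions form a $\mathbb Q$-vector space $\mathcal D(Z)$, which is stable under max and min.

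Let $X$ be Stein. Fix holomorphically convex compact sets $\emptyset=Q_0\subseteq Q_1\subseteq\cdots$ with $Q_n\subseteq\operatorname{Int}Q_{n+1}$ and union $X$. For $x\notin Q_n$ there is a function $\max(0,\log|g|-c)$ which vanishes on $Q_n$ and is positive at $x$. Taking finite sums, we obtain:

$(*)$ If $C$ is compact and disjoint from $Q_n$, there is an elementary $h\ge0$ which vanishes on $Q_n$ and is as large as we wish on $C$.

Choose such an $h_n$ with $h_n\ge n$ on $Q_{n+2}\setminus\operatorname{Int}Q_{n+1}$. Then $\psi_0:=\sum h_n$ is an elementary exhaustion function on $X$.

**Lemma 1:**

*Let $C\subseteq U\subseteq X$ with $C$ compact and $U$ open, and let $M>0$. There is a $\theta\ge0$ in $\mathcal D(X)$ with compact support in $U$ such that $\theta\ge M$ on $C$.*

Proof: By compactness it suffices to find, for $x\in U$, such a $\theta$ with $\theta(x)>0$. We may assume $U$ relatively compact. Elementary functions separate points, and the set $\{\psi_0\le\psi_0(x)+1\}\setminus U$ is compact. So there are finitely many elementary $v_i$, one of which is $\psi_0$, such that $\delta:=\sum|v_i-v_i(x)|$ is bounded below by a positive number outside $U$. We have $\delta\in\mathcal D(X)$. Take $\theta=\max(0,1-m\delta)$ for a large integer $m$. □

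**Lemma 2:**

*Let $\theta_i\in\mathcal D(X)$ have compact supports forming a locally finite family. There is an elementary exhaustion function $\psi$ such that $\psi+\sum\varepsilon_i\theta_i$ is elementary for every choice of $\varepsilon_i\in\{-1,0,1\}$.*

Proof: We may assume $\theta_i\neq0$. Write $\theta_i=a_i-b_i$ with $a_i,b_i$ elementary, and let $n(i)$ be the largest $n$ such that $Q_n$ misses $\operatorname{supp}\theta_i$. By $(*)$, after subtracting a constant, we find an elementary $h$ such that $a_i+h$ and $b_i+h$ are $\le0$ on $Q_{n(i)}$ and $\ge0$ on $\operatorname{supp}\theta_i$.

Replace $a_i,b_i$ by $\max(a_i+h,0)$ and $\max(b_i+h,0)$. Their difference is still $\theta_i$, and they now vanish on $Q_{n(i)}$. Since $n(i)\to\infty$, the sum $\psi:=\psi_0+\sum(a_i+b_i)$ is locally finite. Finally,

$$\psi+\sum\varepsilon_i\theta_i=\psi_0+\sum\big((1+\varepsilon_i)a_i+(1-\varepsilon_i)b_i\big)\ .\qquad\square$$

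## 2. A criterion for Steinness

We first show that a compact domain built up by suitable affinoid bumps is acyclic. We then produce such bumps from exhaustion functions which are given only locally on the base.

**Proposition 1:**

*Assume $|K^\times|=\mathbb R_{>0}$. Let $\emptyset=D^0\subseteq D^1\subseteq\dots\subseteq D^r$ be compact analytic domains in a space $Y$ without boundary. Suppose that $D^i=D^{i-1}\cup A^i$, where $A^i$ is affinoid and $A^i\cap D^{i-1}$ is empty or a Weierstrass domain in $A^i$. Suppose also that $D^s\subseteq\operatorname{Int}D^r$. Then, for every coherent sheaf $\mathcal G$ and $1\le i\le s$, we have $H^n(D^i,\mathcal G)=0$ for $n\ge1$, and $\mathcal G(D^i)\to\mathcal G(D^{i-1})$ has dense image.*

Proof: By Mayer–Vietoris, the restriction $H^n(D^i,\mathcal G)\to H^n(D^{i-1},\mathcal G)$ is bijective for $n\ge2$, and there is an exact sequence

$$\mathcal G(D^{i-1})\oplus\mathcal G(A^i)\xrightarrow{\ \sigma\ }\mathcal G(D^{i-1}\cap A^i)\to H^1(D^i,\mathcal G)\to H^1(D^{i-1},\mathcal G)\to0\ .$$

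Hence the cohomology vanishes in degrees $\ge2$, and $H^1(D^r,\mathcal G)\to H^1(D^i,\mathcal G)$ is surjective.

Let $i\le s$. We show that $H^1(D^i,\mathcal G)$ is finite dimensional. Choose a finite affinoid covering $\mathfrak U=(U_j)$ of $D^i$, and affinoid domains $U'_j\subseteq D^r$ with $U_j\subseteq\operatorname{Int}U'_j$. Put $\mathfrak U'=(U'_j)$.

As $Y$ has no boundary, restriction from the Čech cochains of $\mathfrak U'$ to those of $\mathfrak U$ is completely continuous. The same holds on cocycles, since closed subspaces of Banach spaces of countable type are complemented. The map

$$Z^1(\mathfrak U',\mathcal G)\oplus C^0(\mathfrak U,\mathcal G)\longrightarrow Z^1(\mathfrak U,\mathcal G)$$

is surjective, because the restriction from $D^r$ to $D^i$ factors through $\bigcup U'_j$. A completely continuous perturbation of a surjection of Banach spaces has finite dimensional cokernel (Schwartz's theorem, [Ki1] §1). This gives the finiteness.

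So $\sigma$ has finite dimensional cokernel, and therefore closed image. Its image is dense by the Weierstrass hypothesis. Thus $\sigma$ is surjective, and $H^1(D^i,\mathcal G)=0$ by induction on $i$.

Given $f\in\mathcal G(D^{i-1})$, choose $f'\in\mathcal G(A^i)$ close to $f$ on $D^{i-1}\cap A^i$. By the open mapping theorem, $f-f'=a-a'$ there, with $a\in\mathcal G(D^{i-1})$ and $a'\in\mathcal G(A^i)$ both small. The sections $f-a$ and $f'-a'$ glue to a section over $D^i$ which approximates $f$. □

**Theorem 2:**

*Let $\pi:Y\to X$ be a morphism, with $X$ Stein and $Y$ without boundary. Let $(V_\alpha)$ be a locally finite family of affinoid domains whose interiors cover $X$. Suppose given exhaustion functions $u_\alpha$ on $Y_\alpha:=\pi^{-1}(V_\alpha)$ such that:*

*a. every compact subset of $Y_\alpha$ lies in an affinoid domain of $Y_\alpha$ on which $u_\alpha$ is a uniform limit of elementary functions;*

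*b. each difference $u_\alpha-u_\beta$ is bounded on $Y_\alpha\cap Y_\beta$.*

*Then $Y$ is Stein.*

Proof: The space $Y$ is countable at infinity, and the hypotheses are stable under extension of $K$. By (S1) and (S2) it suffices to show, assuming $|K^\times|=\mathbb R_{>0}$, that every coherent sheaf $\mathcal G$ on $Y$ is acyclic. Functions on $X$ will be viewed as functions on $Y$.

*Step 1: a global exhaustion.* Choose compact sets $C_\alpha\subseteq\operatorname{Int}V_\alpha$ covering $X$. By b. and Lemma 1.1 there are $\theta_\alpha\ge0$ in $\mathcal D(X)$, supported in $\operatorname{Int}V_\alpha$ and positive on $C_\alpha$, with

$$u_\beta+\theta_\beta\ge u_\alpha+1\quad\text{on }\pi^{-1}(C_\beta\cap V_\alpha)\quad\text{for all }\alpha,\beta. \tag{1}$$

Choose a locally finite family $(W_k)_{k\ge1}$ of affinoid domains whose interiors cover $X$, such that for all $k$ and $\alpha$ either $W_k\subseteq V_\alpha$ or $W_k\cap\operatorname{supp}\theta_\alpha=\emptyset$. Let $I_k$ be the finite set of $\alpha$ with $W_k\subseteq V_\alpha$. Choose $\eta_k\ge0$ in $\mathcal D(X)$, supported in $W_k$, with $\sum\eta_k\ge1$. Put

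$$\zeta_j:=\min(1,\eta_1+\dots+\eta_j),\qquad\zeta_0:=0 .$$

Apply Lemma 1.2 to the family of all $\theta_\alpha$ and $\eta_k$. For the resulting $\psi$, each function

$$\psi+\theta_\alpha-\zeta_j=\max(\psi+\theta_\alpha-1,\ \psi+\theta_\alpha-\eta_1-\dots-\eta_j) \tag{2}$$

is elementary. Define

$$\varphi(y):=\psi(y)+\max\{u_\alpha(y)+\theta_\alpha(y):y\in Y_\alpha\}\ .$$

By (1), over $W_k$ it is enough to take the maximum over $\alpha\in I_k$. So $\varphi$ is continuous, and the sets $T_c:=\{\varphi\le c\}$ are compact.

*Step 2: bumps.* Fix an integer $N\ge0$ and put $T:=T_{N+2}$. By a. there are affinoid domains $Z_\alpha$ with $T\cap Y_\alpha\subseteq Z_\alpha\subseteq Y_\alpha$, and elementary functions $v_\alpha$ on $Z_\alpha$ with $|v_\alpha-u_\alpha|\le\frac12$. Define $\varphi'$ on $T$ by the formula for $\varphi$, with $v_\alpha$ in place of $u_\alpha$.

On the affinoid domain $Z^k:=\pi^{-1}(W_k)\cap\bigcap_{\alpha\in I_k}Z_\alpha$ put

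$$w_k:=\psi+\max_{\alpha\in I_k}(v_\alpha+\theta_\alpha)\ .$$

Then $|w_k-\varphi|\le\frac12$. By (1), $w_k=\varphi'$ on $T\cap\pi^{-1}(W_k)$; in particular $\varphi'$ is continuous. By (2), each $w_k-\zeta_j$ is elementary.

For integers $c\le N$ and $j\ge0$ let

$$D_{c,j}:=\{y\in T:\varphi'(y)-\zeta_j(y)\le c\}\ .$$

A point of $Z^k$ with $w_k-\zeta_j\le c$ has $\varphi\le N+\frac32$, and so lies in $T$. Therefore

$$D_{c,j}\cap\pi^{-1}(W_k)=\{y\in Z^k:w_k(y)-\zeta_j(y)\le c\}\ ,$$

which is affinoid. Hence $D_{c,j}$ is a compact analytic domain. Since $\zeta_j=\zeta_{j-1}$ outside $W_j$, we have $D_{c,j}=D_{c,j-1}\cup A$ with $A:=D_{c,j}\cap\pi^{-1}(W_j)$. Moreover $A\cap D_{c,j-1}$ is defined in $A$ by $w_j-\zeta_{j-1}\le c$, so it is empty or a Weierstrass domain.

Write $D^N_c:=\{y\in T:\varphi'(y)\le c\}$. Then $D_{c,0}=D^N_c$, and $D_{c,j}=D^N_{c+1}$ for large $j$. Also $D^N_{-1}=\emptyset$ and $D^N_N\subseteq\operatorname{Int}D^N_{N+1}$. So Prop. 1 applies to the chain formed by the $D_{c,j}$. We conclude that, for $c\le N$, the sheaf $\mathcal G$ is acyclic on $D^N_c$, and $\mathcal G(D^N_N)$ has dense image in $\mathcal G(D^N_c)$. Note also that $T_{c-1}\subseteq D^N_c\subseteq T_{c+1}$.

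*Step 3: the limit.* Put $B_n:=D^{3n+5}_{3n}$. Then

$$B_n\subseteq T_{3n+1}\subseteq T_{3n+2}\subseteq B_{n+1}\subseteq T_{3n+4}\subseteq D^{3n+5}_{3n+5}\ .$$

So the interiors of the $B_n$ cover $Y$, and $\mathcal G(B_{n+1})\to\mathcal G(B_n)$ has dense image. By the Mittag-Leffler theorem for Banach spaces, $\varprojlim^1\mathcal G(B_n)=0$. As $\mathcal G$ is acyclic on each $B_n$, it is acyclic on $Y$. □

**Definition:**

*An exhaustion function $u$ on a Stein space $F$ is stable if*

*1. every compact subset of $F$ lies in an affinoid domain on which $u$ is a uniform limit of elementary functions;*

*2. for every affinoid space $V$ and every automorphism $\tau$ of $V\times F$ over $V$, the function $u\circ\tau-u$ is bounded.*

**Corollary 3:**

*If $F$ has a stable exhaustion function, every fibre bundle with fibre $F$ over a Stein space is Stein.*

Proof: Choose the $V_\alpha$ inside trivializing open sets, and let $u_\alpha$ be $u$ in the corresponding trivialization. □

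## 3. Coverings

We give three direct applications of the criterion. Call $\pi:Y\to X$ a *branched covering* if $X$ is covered by open sets $U$ such that $\pi^{-1}(U)$ is a disjoint union of spaces finite over $U$. Requiring these spaces to be finite étale gives the étale covering spaces of [dJ].

**Theorem 1:**

*Let $Y\to X$ be a branched covering of a Stein space. If $Y$ has at most countably many connected components, then $Y$ is Stein.*

Proof: The space $Y$ has no boundary. Choose $(V_\alpha)$ so that each $Y_\alpha$ is a disjoint union of non-empty affinoid domains finite over $V_\alpha$, which we call sheets. The sheets form a locally finite family of compact subsets of $Y$. So the graph whose vertices are the sheets, two of them being joined when they meet, is locally finite. It has at most countably many components.

Pick a sheet $S_i$ in the $i$-th component, and put $\nu(S):=i+\operatorname{dist}(S,S_i)$ for $S$ in that component. The function $\nu$ has finite sublevel sets. Let $u_\alpha$ be equal to $\nu(S)$ on each sheet $S$ of $Y_\alpha$. This is a locally constant exhaustion function, and $|u_\alpha-u_\beta|\le1$. Now apply Thm. 2.2. □

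**Proposition 2:**

*A fibre bundle over a Stein space is Stein if its fibre is*

*i. an open unit polydisc, or*

*ii. Drinfeld's space $\Omega^n$, the complement in $\mathbb P^n_K$ of the hyperplanes rational over a local subfield $k\subseteq K$.*

Proof: In each case we exhibit a stable exhaustion function. Let $\tau$ be an automorphism of $V\times F$ over $V$, and write $\tau_x$ for its fibre over $x\in V$.

i. The coordinates of $\tau_x$ are power series bounded by $1$, so $\|\tau_x z\|\le\max(\|\tau_x0\|,\|z\|)$. Choose $r<1$ bounding $\|\tau_x^{\pm1}0\|$ for all $x\in V$. Then $\tau$ preserves $\max(\|z\|,r)$. Take $u=\chi(\log\|z\|)$, where $\chi\ge 0$ is convex and piecewise linear with rational slopes, is constant near $-\infty$, and tends to $\infty$ at $0$.

ii. Let $u:=\log\max|l/l'|$, where $l,l'$ run over the unimodular linear forms over $k$. The sublevel sets of $u$ are the standard affinoid domains exhausting $\Omega^n$ ([SS] §1). On each of them the maximum is attained on a finite set of pairs, so $u$ is elementary. By [Be3], $\tau_x$ is given by some $g\in GL_{n+1}(k)$. For all points $z$ and $z_0$ we have

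$$|u(gz)-u(z)|\le\log(\|g\|\,\|g^{-1}\|)\le u(z_0)+u(gz_0)\ .$$

Taking $z_0$ over a fixed point of $\Omega^n$, the right side is bounded in $x$, since $V$ is compact. □

## 4. Subharmonic functions on graphs

Here we solve the combinatorial problem underlying the case of curves. Let $\Gamma$ be a connected, infinite, locally finite graph without loops, whose edges $e$ have lengths $|e|>0$. For a function $f$ on the vertices put

$$\Delta f(x):=\sum_{e:\,x\to y}\frac{f(y)-f(x)}{|e|}\ ,\qquad m(x):=\sum_{e:\,x\to y}\frac1{|e|}\ .$$

Fix a vertex $o$, and let $\rho(x)$ be the number of edges in a shortest path from $o$ to $x$. Let $H$ be a group of automorphisms of $\Gamma$ preserving lengths. Note that $|\rho(hx)-\rho(x)|\le\rho(ho)$ for $h\in H$.

**Proposition 1:**

*There are a function $u\ge0$ on the vertices, with finite sublevel sets and $\Delta u\ge0$, and a constant $C$, such that*

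$$|u(hx)-u(x)|\le C\rho(ho)\quad\text{for all }h\in H\text{ and all }x .$$

Proof: *Case I: $H$ has infinitely many orbits of vertices.* We have $\Delta\rho\ge-m$. It suffices to find an $H$-invariant $v\ge0$ with $\Delta v\ge m$, for then $u=\rho+v$ will do.

The orbits are the vertices of a connected, infinite, locally finite graph. For each orbit $a$ choose an infinite simple path $a=a_0,a_1,\dots$ in that graph. For any finite set of orbits, all but finitely many $a$ lie in infinite components of its complement. So we can arrange that each orbit lies on only finitely many of the chosen paths.

Let $v_a$ be equal to $t_i>0$ on $a_i$ for $i\ge1$, and zero elsewhere. If $t_1$ is large, then $\Delta v_a\ge m$ on $a_0$. If $t_{i+1}$ is large in terms of $t_i$, then $\Delta v_a\ge0$ on $a_i$. At all other vertices $v_a$ vanishes, so $\Delta v_a\ge0$ there. Take $v=\sum_av_a$.

*Case II: $H$ has finitely many orbits.* Now the valences are bounded and only finitely many lengths occur. It suffices to find a function $f$ tending to infinity with $\Delta f\ge0$ and $f\le C(\rho+1)$. Indeed, let $u$ be the supremum of all $g$ with $\Delta g\ge0$ and $g\le C\rho$. Then $\Delta u\ge0$ and $u\ge\max(0,f-C)$. Moreover $u\circ h-C\rho(ho)$ is one of these $g$, which gives the required estimate.

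For $\varepsilon\ge0$ put

$$E_\varepsilon(\phi):=\sum_e\frac{(d\phi(e))^2}{|e|}+\varepsilon\sum_x\phi(x)^2 .$$

For $\varepsilon>0$ this defines a Hilbert norm on $\ell^2$. Let $g_\varepsilon$ represent evaluation at $o$, so that $(\varepsilon-\Delta)g_\varepsilon=\delta_o$. By the maximum principle, $0\le g_\varepsilon\le\gamma_\varepsilon:=g_\varepsilon(o)$. As $\varepsilon\to0$, the numbers $\gamma_\varepsilon$ increase to

$$\gamma:=\sup\{1/E_0(\phi):\phi\text{ finitely supported},\ \phi(o)=1\}\in(0,\infty]\ .$$

Summing the equation for $g_\varepsilon$ over a non-empty set $A=\{g_\varepsilon\ge t\}$, $t>0$, gives

$$\varepsilon\sum_{x\in A}g_\varepsilon(x)+\sum_{e\text{ leaving }A}\frac{|dg_\varepsilon(e)|}{|e|}=1\ .$$

So all slopes of $g_\varepsilon$ are at most $1$, and $\varepsilon\sum g_\varepsilon\le1$. Since $\Gamma$ is infinite, these two facts force $\varepsilon g_\varepsilon\to0$ pointwise. Hence a subsequence of $f_\varepsilon:=\gamma_\varepsilon-g_\varepsilon$ converges to a function $f_0$ with bounded slopes such that

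$$f_0(o)=0,\qquad 0\le f_0\le\gamma,\qquad\Delta f_0=\delta_o .$$

For $x=ho$, the linear form $\phi\mapsto\phi(o)-\phi(x)$ is represented by $g_\varepsilon-g_\varepsilon\circ h^{-1}$, so its squared norm is $2f_\varepsilon(x)$. Let $\phi$ be finitely supported with $\phi(o)=1$. If $\rho(x)$ is large, the supports of $\phi$ and $\phi\circ h^{-1}$ are disjoint and not adjacent. Testing on $\phi-\phi\circ h^{-1}$ then gives $f_\varepsilon(x)\ge1/E_\varepsilon(\phi)$. Therefore $f_0(x)\to\gamma$ as $x\to\infty$ in $Ho$.

Every vertex is within bounded distance of $Ho$. So if $\gamma=\infty$ we may take $f=f_0$.

If $\gamma<\infty$, put $G:=\gamma-f_0$. From $G\ge0$ and $\Delta G\le0$ we get $G(y)\le m(x)|e|\,G(x)$ for each edge $e:x\to y$. Thus $G>0$, the function $\log G$ has bounded slopes, and $G$ tends to $0$ at infinity. Take $f=-\log G$. It satisfies $\Delta f\ge-\Delta G/G\ge0$. □

The two subcases of Case II are the recurrent and the transient one. For potentials tending to infinity on general recurrent networks see [NP].

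## 5. Bundles of curves

We now transfer the last result to analytic curves. Until Thm. 3 we assume that $K$ is algebraically closed with $|K^\times|=\mathbb R_{>0}$, and that $F$ is a connected smooth Stein curve.

By [Du] Thm. 5.1.14, $F$ has a triangulation. This is a locally finite set of type 2 points whose complement is a disjoint union of relatively compact open discs and annuli. These points and the skeleta of the annuli form a connected, locally finite metric graph $\Gamma\subseteq F$, and there is a proper retraction $r:F\to\Gamma$. The graph $\Gamma$ is infinite and contains all points of positive genus. It may be subdivided at will, and we assume it has no loops.

Let $K'$ be a complete algebraically closed extension of $K$. Then $\Gamma$ lifts canonically to the skeleton of a triangulation of $F_{K'}$, with the same lengths and genera, and the retractions are compatible ([PP] §2).

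**Lemma 1:**

*Let $u:\Gamma\to\mathbb R$ be affine on edges with $\Delta u\ge0$. Every compact subset of $F$ lies in an affinoid domain on which $u\circ r$ is a uniform limit of elementary functions.*

Proof: Let $\Gamma'$ be a large finite connected subgraph containing all edges between its vertices, and put $F':=r^{-1}(\Gamma')$. Let $\partial\ne\emptyset$ be the set of vertices at which an edge leaves $\Gamma'$. Cut each such edge and fill in a disc. This embeds $F'$ in a smooth projective curve as the complement of finitely many open discs, so $F'$ is affinoid.

We perturb $u|_{\Gamma'}$ twice. First add a small multiple of a solution of $\Delta g=1$ outside $\partial$. Then, on each edge, replace the function by a strictly convex one with two linear pieces and the same end values, whose slopes are rational and close to the original slope. Add the break points as vertices. We obtain a function $u'$, as close to $u$ as we wish, with rational slopes and with $\Delta u'>0$ outside $\partial$. It suffices to show that $u'\circ r$ is elementary on $F'$. We may assume that its slopes are integers.

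The vertices of $\Gamma'$ define a semistable model of the projective curve ([BPR] §4). The functions $g$ with $\log|g|\le u'\circ r$ form a line bundle $\mathcal L$ on this model. Its degree on the component belonging to a vertex $x$ is the sum of the outgoing slopes of $u'$ at $x$ in $\Gamma'$.

Let $D$ be a large multiple of a sum of sections, one through each added disc. Then $\mathcal L(D)$ has positive degree on every component, so it is ample. Some power $\mathcal L(D)^{n}$ is thus generated by global sections $g_1,\dots,g_s$. These are analytic functions on $F'$, and there $n\,u'\circ r=\max_i\log|g_i|$. □

**Proposition 2:**

*The curve $F$ has a stable exhaustion function.*

Proof: Define the *core* $\Sigma\subseteq F$ to be the union of:

- the points of positive genus;
- the embedded circles;
- the intervals, embedded as closed subsets, each of whose two extremities is a point of positive genus, lies on a circle, or is at infinity.

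All these lie in $\Gamma$. So $\Sigma$ is determined by $\Gamma$ and the genera, and it does not change under extension to $K'$. Being intrinsic, it is preserved by all automorphisms of $F_{K'}$.

Let $\tau$ be an automorphism of $V\times F$ over an affinoid $V$. For $x\in V$, let $\tau_x$ be the induced automorphism of $F_{K'}$, where $K'$ is the completed algebraic closure of $\mathcal H(x)$. We must bound $u\circ\tau_x-u$ independently of $x$. In each case below, Lemma 1 gives the other condition of stability.

*Case I: $\Sigma\neq\emptyset$.* Then $\Sigma$ is a connected subgraph of $\Gamma$, and the rest of $\Gamma$ consists of finite trees, each attached at one point. So there is a canonical proper retraction $r_\Sigma:F\to\Sigma$, and $\Sigma$ is not compact.

Call a point of $\Sigma$ a node if it has positive genus or valence different from $2$. If there is no node, then $\Sigma$ is an open interval. If this interval is not isometric to $\mathbb R$, it has a point fixed by all its isometries, and we declare that point a node. Let $H$ be the group of isometries of $\Sigma$ preserving the set of nodes.

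Suppose there is a node. Trisect each segment between consecutive nodes. On each ray which leaves a node and meets no other, mark a sequence of points tending to its end, depending only on the length of the ray. This makes $\Sigma$ an infinite locally finite graph without loops, on which $H$ acts. Take $u$ from Prop. 4.1, extended affinely to the edges. If instead $\Sigma=\mathbb R$ has no node, take $u(s)=|s|$ and $o=0$.

In both cases $u\circ h-u$ is bounded uniformly for all $h\in H$ such that $ho$ lies in a given compact set. Extend $u$ to $F$ by $r_\Sigma$. After subdividing $\Gamma$, it satisfies the hypothesis of Lemma 1.

The automorphism $\tau_x$ induces an $h_x\in H$ with $r_\Sigma\tau_x=h_xr_\Sigma$. All the points $h_xo$ lie in the image in $\Sigma$ of the compact set $\tau(V\times r_\Sigma^{-1}(o))$. This gives the uniform bound.

*Case II: $\Sigma=\emptyset$.* Then $\Gamma$ is a tree with one end. Let $R:[0,b)\to\Gamma$, with $b\le\infty$, be a ray to that end parametrized by length, and let $s:F\to[0,b)$ be the retraction onto it. Put $u:=s$ if $b=\infty$. If $b<\infty$, put $u:=\chi\circ s$, where $\chi\ge0$ is increasing, convex, piecewise linear and unbounded.

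The rays $R$ and $\tau_xR$ merge at $R(a)$, where $a=s(\tau_xR(0))$. Likewise $R$ and $\tau_x^{-1}R$ merge at $R(a')$, where $a'=s(\tau_x^{-1}R(0))$. By compactness of $V$, both $a$ and $a'$ are at most some $t<b$ independent of $x$. The map $\tau_x$ sends $R[a',b)$ isometrically onto $R[a,b)$, whence

$$\max(s\circ\tau_x-a,\,0)=\max(s-a',\,0)\ .$$

If $b=\infty$, this gives $|u\circ\tau_x-u|\le t$. If $b<\infty$, comparing lengths shows $a=a'$, and $|u\circ\tau_x-u|\le\chi(t)$. □

**Theorem 3:**

*Let $K$ be arbitrary. A fibre bundle $Y\to X$ with Stein base, whose fibre $F$ is a Stein space of dimension at most one, is Stein.*

Proof: By (S2) we may assume $K$ algebraically closed with $|K^\times|=\mathbb R_{>0}$. By (S3) we may replace $X$ by its normalization, and then $Y$ by its normalization. For $U$ normal, the normalization of $U\times F$ is the product of $U$ with the normalization of $F$. So we may assume that $F$ is a countable disjoint union of points and connected smooth Stein curves $F_i$.

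Over a connected trivializing open set $U$, the connected components of $Y$ are the $U\times F_i$. Hence $Y\to X$ factors through a topological covering $X'\to X$ with countable fibres, and $X'$ is Stein by Thm. 3.1.

The map $Y\to X'$ is locally a product with one of the $F_i$. Two such local fibres over overlapping open sets are isomorphic, as one sees over a $K$-point of the overlap. So over each connected component of $X'$ we have a fibre bundle whose fibre is a point or a connected smooth Stein curve. It is Stein by Prop. 2 and Cor. 2.3. □

## 6. Bundles over a Tate curve

In this section $K$ is again arbitrary. We study two families of flat bundles and decide exactly which of them are Stein.

Fix $q\in K^\times$ with $|q|<1$, and put $\ell:=-\log|q|$. Let $E=\mathbb G_m/q^{\mathbb Z}$, and let $t:E\to\mathbb P^1$ be Tate's first coordinate function. It is the quotient map by $x\mapsto x^{-1}$. It satisfies $|t|=|x-1|^{-2}$ where $|x-1|<1$, and $|t|\le1$ on the rest of $E$. For $0<L\le\infty$ put

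$$\tilde X_L:=\{x\in\mathbb G_m:|q^{-j}x-1|>e^{-L}\text{ for all }j\in\mathbb Z\},\qquad X_L:=\tilde X_L/q^{\mathbb Z}\ .$$

The curve $X_L$ is the inverse image of $\{|t|<e^{2L}\}$, so it is Stein. Define $\mu(L)\ge1$ by

$$\mu(L)+\mu(L)^{-1}=2+\ell/L\ .$$

For an automorphism $g$ of a space $F$, let $Y_L$ be the quotient of $\tilde X_L\times F$ by $(x,z)\mapsto(qx,gz)$. It is a fibre bundle over $X_L$. We consider two cases.

(T) $F=\mathbb G_m^n$ and $g^*z^k=z^{Ak}$ with $A\in GL_n(\mathbb Z)$. Let $\lambda$ be the larger of the spectral radii of $A$ and $A^{-1}$. Let $\mathcal B$ be the set of monomials $z^k$, with $\deg z^k:=\sum|k_i|$. Put $F_s:=\{e^{-s}\le|z_i|\le e^s\}$.

(H) $F=\mathbb A^2$ with coordinates $z_0,z_1$, and $g(z_0,z_1)=(z_0^d-z_1,z_0)$ with $d\ge2$. Let $\lambda:=d$. Define polynomials $z_j$, $j\in\mathbb Z$, by

$$z_{j+1}+z_{j-1}=z_j^d\ ,$$

so that $g^*z_j=z_{j-1}$. Let $\mathcal B$ be the set of finite products $\prod z_j^{k_j}$ with $0\le k_j<d$, the degree of such a product being $\sum k_jd^{|j|}$. Put $F_s:=\{|z_0|\le e^s,\ |z_1|\le e^{ds}\}$.

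In both cases $g^*$ permutes $\mathcal B$. For quadratic Hénon maps, a basis of this kind appears in [Bo].

**Lemma 1:**

*Let $V$ be affinoid and $s\ge0$. Every function on $V\times F_s$ is uniquely a series $\sum_{b\in\mathcal B}a_bb$ with $a_b\in\mathcal O(V)$ and $\|a_b\|e^{s\deg b}\to0$. Its norm is $\max\|a_b\|e^{s\deg b}$.*

Proof: Only (H) needs an argument. Give $z_0$ weight $1$ and $z_1$ weight $d$. Then $z_{-1}=z_0^d-z_1$ is homogeneous of weight $d$. For $j\ge1$, the leading form of $z_{\pm j}$ is $z_{\pm1}^{d^{j-1}}$. So the leading forms of the elements of $\mathcal B$ run exactly once through the products $z_0^az_1^{c}z_{-1}^{c'}$ with $0\le a<d$ and $c,c'\ge0$.

These products form a $\mathbb Z$-basis of $\mathbb Z[z_0,z_1]$, because that ring is free over $\mathbb Z[z_1,z_{-1}]$ on $1,z_0,\dots,z_0^{d-1}$. Hence the $b$ with $\deg b\le m$ form a $\mathbb Z$-basis of the polynomials of weight at most $m$. The change of basis between $\mathcal B$ and the ordinary monomials is therefore integral and does not raise weights, in either direction. So it preserves the norm. □

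For $L'<L$ let $\tilde X'\subseteq\tilde X_L$ be defined by $|q^{-j}x-1|\ge e^{-L'}$ for all $j$. Let $\xi_j$ be the Gauss point of radius $|q|^j$.

**Lemma 2:**

*Let $h\neq0$ be analytic on $\tilde X_L$ with $|h|\le1$ on $\tilde X'$. Then the numbers $w_j:=-\log|h(\xi_j)|$ satisfy $w_j\le\mu(L')^{|j|}w_0$.*

Proof: We may assume $K$ algebraically closed. Three segments of $\tilde X'$ start at $\xi_j$. Two of them, of length $\ell$, lead to $\xi_{j\pm1}$. The third, of length $L'$, leads towards the point $q^j$.

The function $-\log|h|$ is concave and non-negative on each of these segments. All other directions at $\xi_j$ are open discs on which $h$ is analytic. So the three outgoing slopes have sum $\le0$, and

$$\frac{w_{j+1}-w_j}{\ell}+\frac{w_{j-1}-w_j}{\ell}-\frac{w_j}{L'}\le0\ .$$

With $\mu:=\mu(L')>1$ and $y_j:=w_{j+1}-\mu w_j$, this reads $\mu y_j\le y_{j-1}$.

Suppose $y_j>0$. Then $y_i\ge y_j$ for all $i\le j$. This gives $w_{i+1}>\mu w_i$, so $w_i\to0$ as $i\to-\infty$. It also gives $w_{i+1}\ge y_j>0$, a contradiction. Thus $w_{j+1}\le\mu w_j$ for all $j$, and by symmetry $w_{j-1}\le\mu w_j$. □

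The next lemma shows that this rate of decay is the only restriction.

**Lemma 3:**

*There is an invertible function $h$ on $\tilde X_L$ such that, for every $m$,*

$$\frac{-\log|h(q^jx)|}{|j|^m\mu(L)^{|j|}}\longrightarrow+\infty\quad\text{as }|j|\to\infty,$$

*uniformly for $x$ in compact subsets of $\tilde X_L$.*

Proof: For $j\ge1$ put $\mu_j:=\mu(L)(1+j^{-1/2})$, and define $L_j$ by $\mu(L_j)=\mu_j$. The $L_j$ increase to $L$. Define recursively

$$n_0:=1,\qquad w_j:=\ell\sum_{0\le i<j}(j-i)n_i,\qquad n_j:=\lceil w_j/L_j\rceil\quad(j\ge1).$$

Then $w_0=0$, $w_1=\ell$, and

$$w_{j+1}+w_{j-1}=2w_j+\ell n_j\ge(\mu_j+\mu_j^{-1})w_j .$$

As the $\mu_j$ decrease, induction gives $w_{j+1}\ge\mu_jw_j$. So $w_j/\mu(L)^j$ grows faster than any power of $j$.

The product $h_+(x):=\prod_{i\ge0}(1-q^i/x)^{-n_i}$ converges to an invertible function on $\tilde X_L$, since for large $i$ the $i$-th factor differs from $1$ by at most $|q^i/x|$. We have $|h_+|=1$ where $|x|>1$. For $x\in\tilde X'$ with $|q|^{j+1}<|x|\le|q|^j$ and $j\ge1$,

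$$-\log|h_+(x)|\ \ge\ w_j-n_jL'\ \ge\ (1-L'/L_j)\,w_j-L'\ .$$

Every compact subset of $\tilde X_L$ lies in some $\tilde X'$, and $L_j\to L>L'$. So $h(x):=h_+(x)h_+(x^{-1})$ has the required property. □

**Theorem 4:**

*In both cases (T) and (H), the space $Y_L$ is Stein if and only if $\lambda+\lambda^{-1}\le2+\ell/L$. If this inequality fails in case (H), or in case (T) with $n=2$, then $\mathcal O(Y_L)=\mathcal O(X_L)$.*

Proof: The inequality says that $\lambda\le\mu(L)$. Suppose first that it holds. Let $\mathcal B_0$ consist of the $z_i^{\pm1}$ in case (T), and of $z_0,z_1$ in case (H). For $b\in\mathcal B_0$ we have $\deg(b\circ g^j)=O(|j|^m\lambda^{|j|})$ for some $m$. With $h$ as in Lemma 3, put

$$u(x,z):=\max\Big(0,\ \sup_{j\in\mathbb Z,\ b\in\mathcal B_0}\log|h(q^jx)\,b(g^jz)|\Big)\ .$$

By Lemmas 1 and 3, only finitely many terms are positive somewhere on a given compact set. So $u$ is elementary. It is invariant, and thus descends to $Y_L$. The terms with $j=0$ show that it is an exhaustion function over each affinoid domain of $X_L$ which lifts to $\tilde X_L$. Thm. 2.2 applies, with the $u_\alpha$ the restrictions of $u$.

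Suppose now that $\lambda>\mu(L)$, and choose $L'<L$ with $\mu:=\mu(L')<\lambda$. A function on $Y_L$ is a series $\sum a_b(x)\,b$ with $a_b\in\mathcal O(\tilde X_L)$ and

$$a_b(q^jx)=a_{b\circ g^j}(x)\ .$$

On the affinoid $V:=\tilde X'\cap\{|q|\le|x|\le1\}$, Lemma 1 gives $\|a_b\|_V\le e^{-\deg b}$ for all $b$, after multiplying the function by a constant. The translates of $V$ cover $\tilde X'$. Hence $|a_b|\le1$ on $\tilde X'$, and $-\log|a_b(\xi_j)|\ge\deg(b\circ g^j)$. By Lemma 2,

$$a_b\ne0\quad\Longrightarrow\quad\deg(b\circ g^j)=O(\mu^{|j|})\ .$$

In case (H), an element $b\ne1$ contains some $z_i$, and then $\deg(b\circ g^j)\ge d^{|i-j|}$. So only $b=1$ occurs.

In case (T), the $k\in\mathbb Z^n$ with $\|A^jk\|=O(\mu^{|j|})$ form a saturated subgroup, which is proper since $\mu<\lambda$. So on each fibre all functions are invariant under a subtorus of positive dimension, and $Y_L$ is not Stein. If $n=2$, the eigenlines of $A$ are irrational, and the subgroup is zero. □

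For $L=\infty$ the base is the affine curve $E\setminus\{0\}$, and the bundle is Stein only when $\lambda=1$.

## 7. The counterexample

It remains to remove the loop from the base. Over $\mathbb C$, Rosay does this by filling in the holes with the help of the logarithm ([Ro]). We use instead that the Hénon map is a product of two involutions. We keep the notation of case (H).

**Proposition 1:**

*There is a fibre bundle $Y'\to\mathbb P^1$ with fibre $\mathbb A^2$, glued from two trivial bundles by a map which is polynomial of degree $d$ on the fibres, with the following property. If $0<L\le\infty$ and $d+d^{-1}>2+\ell/L$, then every analytic function on the part of $Y'$ over $D:=\{|t|<e^{2L}\}$ comes from $D$.*

Proof: View a point of $\mathbb A^2$ as the sequence $(z_j)_{j\in\mathbb Z}$. On $\mathbb G_m\times\mathbb A^2$ we have the two involutions

$$\iota_1(x,(z_j))=(x^{-1},(z_{-j})),\qquad\iota_2(x,(z_j))=(qx^{-1},(z_{1-j}))\ .$$

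Their product $\iota_2\iota_1$ is $(x,z)\mapsto(qx,gz)$. They generate an infinite dihedral group $\mathcal W$, and $t$ identifies $\mathbb G_m/\mathcal W$ with $\mathbb P^1$. Put

$$\tilde U_1:=\{|q|^{1/2}<|x|<|q|^{-1/2}\},\qquad\tilde U_2:=\{|q|<|x|<1\}\ .$$

The annulus $\tilde U_i$ is stable under $\iota_i$ and disjoint from its other translates. So $U_i:=\tilde U_i/\iota_i$ is an open subset of $\mathbb P^1$. These two sets cover $\mathbb P^1$, and the annulus $\tilde U_1\cap\tilde U_2=\{|q|^{1/2}<|x|<1\}$ maps isomorphically onto $U_1\cap U_2$.

Define $\omega_i:\tilde U_i\times\mathbb A^2\to U_i\times\mathbb A^2$ by

$$\omega_1(x,z):=\big(t(x);\ z_0,\ xz_1+x^{-1}z_{-1}\big),$$

$$\omega_2(x,z):=\big(t(x);\ z_0+z_1,\ xz_0+qx^{-1}z_1\big)\ .$$

The map $\omega_i$ is invariant under $\iota_i$. Since

$$xz_1+x^{-1}z_{-1}=(x-x^{-1})z_1+x^{-1}z_0^d ,$$

the map $\omega_1$ is a triangular automorphism on the fibres where $x^2\ne1$. The map $\omega_2$ is a linear automorphism on the fibres where $x^2\ne q$. In particular, both are isomorphisms over $\tilde U_1\cap\tilde U_2$.

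Let $Y'$ be obtained by gluing $U_1\times\mathbb A^2$ to $U_2\times\mathbb A^2$ along $\omega_2\omega_1^{-1}$. The $\omega_i$ combine to a $\mathcal W$-invariant morphism $\mathbb G_m\times\mathbb A^2\to Y'$. This induces a morphism $Y_L\to Y'|_D$ over $t:X_L\to D$, which is an isomorphism on the fibres outside the $2$-torsion of $E$.

By Thm. 6.4, a function on $Y'|_D$ is therefore constant on all but finitely many fibres. Expanding it in the fibre coordinates, we see that it comes from $D$. □

**Theorem 2:**

*Over every Stein space $X$ of positive dimension there is a fibre bundle with fibre $\mathbb A^2$, and with transition maps polynomial of degree at most two on the fibres, which is not Stein. If $X$ is the affine line or an open disc, it can be chosen so that all its analytic functions come from $X$.*

Proof: Take $d=2$ and a finite $L>2\ell$, and let $Y'$ and $D$ be as in Prop. 1. The last assertion follows from that proposition. For the line use $L=\infty$; for a disc, first rescale it so that it contains $D$.

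In general, normalizing a curve through a rigid point of $X$ gives a non-constant morphism $C\to X$ from a connected normal curve without boundary. Global functions separate rigid points. So there is an $f\in\mathcal O(X)$ which is non-constant on $C$ and vanishes at a rigid point $c\in C$. Then $f$ makes some open neighbourhood $C_0$ of $c$ finite and flat over an open disc around $0$ ([Be2] §3.1). Multiplying $f$ by a large constant and shrinking $C_0$, we may assume that this disc is $D$.

Let $Y$ be the pull-back of $Y'$ by $f:X\to\mathbb A^1$, and let $\Phi\in\mathcal O(Y)$. The space $C_0\times_XY$ is finite and flat over $Y'|_D$. The characteristic polynomial of $\Phi$ for this morphism has coefficients in $\mathcal O(Y'|_D)=\mathcal O(D)$. On the fibre over $c$, the function $\Phi$ therefore satisfies a monic equation with constant coefficients, and so it is constant there.

Thus the functions on $Y$ do not separate the points of one of its fibres. By (S1), $Y$ is not Stein. □

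Multiplying by $\mathbb A^{n-2}$ gives counterexamples with fibre $\mathbb A^n$ for all $n\ge2$. Together with Thm. 5.3 this shows that, over a Stein space of positive dimension, all bundles with $n$-dimensional Stein fibre are Stein if and only if $n\le1$.

## References

[AG] Andreotti A., Grauert H.: Théorèmes de finitude pour la cohomologie des espaces complexes. Bull. Soc. Math. France 90 (1962)

[BPR] Baker M., Payne S., Rabinoff J.: On the structure of non-archimedean analytic curves. Contemp. Math. 605 (2013); arXiv:1404.0279

[Be1] Berkovich V.: Spectral theory and analytic geometry over non-Archimedean fields. Amer. Math. Soc. 1990

[Be2] Berkovich V.: Étale cohomology for non-Archimedean analytic spaces. Publ. Math. IHÉS 78 (1993)

[Be3] Berkovich V.: The automorphism group of the Drinfeld half-plane. C. R. Acad. Sci. Paris 321 (1995)

[Bo] Bousch T.: Sur quelques problèmes de dynamique holomorphe. Thesis, Orsay 1992

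[CL] Cœuré G., Loeb J.-J.: A counterexample to the Serre problem with a bounded domain of $\mathbb C^2$ as fiber. Ann. of Math. 122 (1985)

[De] Demailly J.-P.: Un exemple de fibré holomorphe non de Stein à fibre $\mathbb C^2$ ayant pour base le disque ou le plan. Invent. Math. 48 (1978)

[dJ] de Jong A. J.: Étale fundamental groups of non-Archimedean analytic spaces. Compositio Math. 97 (1995)

[Du] Ducros A.: La structure des courbes analytiques. arXiv:2405.10619

[Gr] Grauert H.: On Levi's problem and the imbedding of real-analytic manifolds. Ann. of Math. 68 (1958)

[Ki1] Kiehl R.: Der Endlichkeitssatz für eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie. Invent. Math. 2 (1967)

[Ki2] Kiehl R.: Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie. Invent. Math. 2 (1967)

[LB] Le Barz P.: À propos des revêtements ramifiés d'espaces de Stein. Math. Ann. 222 (1976)

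[MP] Maculan M., Poineau J.: Notions of Stein spaces in non-archimedean geometry. J. Algebraic Geom. 30 (2021); arXiv:1711.04008

[Mo] Mok N.: The Serre problem on Riemann surfaces. Math. Ann. 258 (1981)

[NP] Nachmias A., Peres Y.: Every recurrent network has a potential tending to infinity. arXiv:2502.17285

[PP] Poineau J., Pulita A.: The convergence Newton polygon of a $p$-adic differential equation II. Acta Math. 214 (2015)

[Ro] Rosay J.-P.: Extension of holomorphic bundles to the disc (and Serre's problem on Stein bundles). Ann. Inst. Fourier 57 (2007)

[SS] Schneider P., Stuhler U.: The cohomology of $p$-adic symmetric spaces. Invent. Math. 105 (1991)

[Se] Serre J.-P.: Quelques problèmes globaux relatifs aux variétés de Stein. Colloque sur les fonctions de plusieurs variables, Bruxelles 1953

[Sk] Skoda H.: Fibrés holomorphes à base et à fibre de Stein. Invent. Math. 43 (1977)

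[Ste] Stehlé J.-L.: Fonctions plurisousharmoniques et convexité holomorphe de certains fibrés analytiques. Lecture Notes in Math. 474 (1975)

[Stn] Stein K.: Überlagerungen holomorph-vollständiger komplexer Räume. Arch. Math. 7 (1956)

[Za] Zaffran D.: Holomorphic functions on bundles over annuli. Math. Ann. 341 (2008)
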